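\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pre}[2]{#1{\upharpoonright}#2}
\DeclareMathOperator{\nbocc}{NbOcc}
\DeclareMathOperator{\capital}{Capital}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of Agafonov and Schnorr-Stimm for PFAs]
{A short proof of the Agafonov and Schnorr-Stimm theorems
for probabilistic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite sequence over a finite alphabet is normal when all words of a
given length occur in it equally often in the limit. By theorems of Agafonov
and of Schnorr and Stimm, these are the sequences from which no finite
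automaton can select a biased subsequence, and also those against which no
finite automaton can gamble successfully. Bienvenu, Gimbert and Pulari (2025)
extended both theorems to probabilistic automata with arbitrary real
transition probabilities, for every positive Bernoulli measure.

We give a short, self-contained proof of their theorems, including the
dichotomy on winning rates. The proof does not assume the deterministic case.
It needs no block normality, no ergodic theorem and no decomposition into
strongly connected components. Its tools are the inequality of arithmetic and
geometric means, Markov's inequality and the Borel-Cantelli lemma.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $X$ over a finite alphabet $A$ is \emph{normal} if each word $w$
occurs in it with limiting frequency $|A|^{-|w|}$. Rolling a fair die forever
produces a normal sequence with probability~$1$. Very regular sequences can be
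normal too, such as Champernowne's, which lists the integers in increasing
order. Normality therefore does not rule out all prediction, but it does rule
out prediction with finite memory. There are two classical ways to make this
precise.

\begin{itemize}
\item[(I)] A \emph{selector} is a finite automaton whose current state decides
whether the next letter of $X$ is kept or discarded. It tries to keep an
infinite subsequence that is not normal.
\item[(II)] A \emph{gambler} is a finite automaton whose current state
specifies a fair bet on the next letter of $X$. It tries to make its capital
unbounded.
\end{itemize}

\begin{theorem}[Agafonov~\cite{Aga}, Schnorr-Stimm~\cite{SchS}]
\label{thm:classical}
A sequence is normal if and only if no deterministic selector succeeds on it,
and if and only if no deterministic gambler succeeds on it.
\end{theorem}

Agafonov's theorem has been reproved several times. Becher and
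Heiber~\cite{BH} and Kozachinskiy and Shen~\cite{KS} derive it from
characterizations of normality by incompressibility, and Carton~\cite{Car}
derives it from the ergodic theorem for Markov chains. Seiller and
Simonsen~\cite{SeiS} prove it for all positive Bernoulli measures. L\'echine,
Seiller and Simonsen~\cite{LSS} asked whether it survives when the automaton
may toss coins, and showed that it does when the transition probabilities are
rational. The general question was then settled for both models.

\begin{theorem}[Bienvenu, Gimbert and Pulari~\cite{BGP}]\label{thm:bgp}
A sequence is normal if and only if every probabilistic selector almost surely
fails on it, and if and only if every probabilistic gambler almost surely
fails on it. The same holds relative to any positive Bernoulli measure.
\end{theorem}

Two proofs of the statement on selectors are given in~\cite{BGP}. The first
writes the coin tosses on a second input track. It rests on the deterministic
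theorem of~\cite{SeiS} and on the equivalence between normality and block
normality. The second combines block normality with the ergodic theorem for
Markov chains, Fubini's theorem, Azuma's inequality and a reduction to
strongly connected automata.

In this paper we prove Theorem~\ref{thm:bgp} from the definitions, so that
Theorem~\ref{thm:classical} comes out as a special case. The precise
statements are Theorems~\ref{thm:agafonov}, \ref{thm:ss}
and~\ref{thm:dichotomy}. The idea is to consider a gambler who bets on the
whole next transition of the automaton, that is, on the coin toss as well as
on the letter. Its expected capital is given by a product of matrices, which
cannot grow exponentially along a normal sequence (Lemma~\ref{lem:matrix}).
Hence, almost surely, each transition is taken as often as it should be, up to
an error $o(n)$ after $n$ steps (Lemma~\ref{lem:lln}). This error would be too
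large if the automaton selected or bet only rarely, and ruling this out is
usually a separate task, done by studying strongly connected components. Here
it is enough to apply the same estimate backwards along the run
(Lemma~\ref{lem:density}).

Several ingredients come from earlier work. Expected capital is written as a
matrix product by Bienvenu, Cifuentes and Gimbert~\cite{BCG}. For the uniform
measure they prove much more than Lemma~\ref{lem:matrix}, namely that the norm
of the product converges, by a longer argument based on Birkhoff's contraction
theorem. Our proof of the weak bound is a multiplicative form of the
superadditivity argument of Kozachinskiy and Shen~\cite{KS}. It bounds aligned
occurrences by all occurrences, as is customary when applying the
Piatetski-Shapiro criterion~\cite{PS}. The principle that finite memory is
worth little over a long block also underlies the work of Feder, Merhav and
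Gutman~\cite{FMG}, which Cifuentes et al.~\cite{CFBM} recently extended to the
expected error rate of probabilistic predictors. Lemma~\ref{lem:lln} uses the
usual exponential moment method, with the small bets found in Shafer and
Vovk's proof of the law of large numbers~\cite{SV}. Storing the last selected
letters in the state is also standard (see for example~\cite{CV}). Our
contribution is to apply these ideas to transitions, and to observe that one
estimate then handles the coin tosses, the word frequencies and the density of
visits. None of the results just cited is used in the proofs.

\subsection*{Notation and terminology}

We write $A^*$ for the set of finite words over $A$, $\epsilon$ for the empty
word and $A^\omega$ for the set of infinite sequences. The letters of $X$ are
$X(0),X(1),\ldots$, and $\pre{X}{n}$ is its prefix of length $n$. The number
of possibly overlapping occurrences of $u$ in $w$ is $\nbocc(u,w)$; in
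particular $\nbocc(\epsilon,w)=|w|+1$.

Throughout, $\mu$ is a \emph{positive Bernoulli measure}: a probability
distribution on $A$ with $\mu(a)>0$ for all $a$, extended to words by
$\mu(a_1\cdots a_k)=\mu(a_1)\cdots\mu(a_k)$. A sequence $X$ is
\emph{$\mu$-normal} if $\nbocc(w,\pre{X}{n})=\mu(w)n+o(n)$ for every
$w\in A^*$.

A \emph{probabilistic finite automaton} (PFA) $(Q,A,q_I,\delta)$ has a finite
set of states $Q$, an initial state $q_I$ and, for each $(q,a)\in Q\times A$,
a probability distribution $\delta(q,a,\cdot)$ on $Q$. It is
\emph{deterministic} if $\delta$ takes only the values $0$ and $1$. Its
\emph{run} on $X$ is the random sequence of states $q_0=q_I,q_1,q_2,\ldots$
whose law is given by
\begin{equation}\label{eq:run}
\PP(q_1=r_1,\ldots,q_n=r_n)=\prod_{i<n}\delta(r_i,X(i),r_{i+1}),
\qquad\text{where } r_0=q_I .
\end{equation}
The sequence $X$ is always fixed, and probabilities refer only to the run.
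We let $V_n(q)=\#\{i<n: q_i=q\}$.

A \emph{probabilistic selector} is a PFA together with a set $S\subseteq Q$.
The subsequence it selects from $X$ consists of the letters $X(i)$ with
$q_i\in S$, in their original order.

A \emph{probabilistic $\mu$-gambler} $\G$ is a PFA together with a function
$\gamma:Q\times A\to\R^{\geq0}$ that is \emph{fair}, meaning that
$\sum_a\mu(a)\gamma(q,a)=1$ for all $q$. Its capital after $n$ steps is
\[
\capital(\G,\pre{X}{n})=\prod_{i<n}\gamma(q_i,X(i)).
\]
The gambler \emph{wins} if its capital is unbounded, and \emph{loses}
otherwise.

Logarithms are natural. We will use the inequality
\begin{equation}\label{eq:log}
\log(1+x)\geq x-x^2\qquad\text{for } |x|\leq 1/2 .
\end{equation}
(The difference of the two sides vanishes at $0$, and its derivative
$x(1+2x)/(1+x)$ has the sign of $x$ for $x>-1/2$.)

\section{A law of large numbers for PFAs}

For a nonnegative $Q\times Q$ matrix $M$, let $\|M\|$ be the sum of its
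entries, so that $\|MM'\|\leq\|M\|\,\|M'\|$. Such a matrix is
\emph{stochastic} if each row sums to~$1$. Given matrices $(M_a)_{a\in A}$
and a word $u=a_1\cdots a_k$, we put $M_u=M_{a_1}\cdots M_{a_k}$, with
$M_\epsilon$ the identity.

\begin{lemma}\label{lem:matrix}
Let $X$ be $\mu$-normal, and let $(M_a)_{a\in A}$ be nonnegative $Q\times Q$
matrices such that $\sum_a\mu(a)M_a$ is stochastic. Then
$\|M_{\pre{X}{n}}\|=O(e^{\eta n})$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Choose an integer $L\geq1$ with $L|Q|<e^{\eta L}$. The matrix
$\sum_{u\in A^L}\mu(u)M_u=\big(\sum_a\mu(a)M_a\big)^L$ is stochastic, so
$\sum_{u\in A^L}\mu(u)\|M_u\|=|Q|$.

Write $\pre{X}{n}=x_1\cdots x_m\,y$ with $|x_j|=L$ and $|y|<L$. A word $u$
appears at most $\nbocc(u,\pre{X}{n})$ times among $x_1,\ldots,x_m$. As $X$ is
$\mu$-normal and $n/m\to L$,
\begin{equation}\label{eq:mean}
\frac1m\sum_{j=1}^m\|M_{x_j}\|
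\;\leq\;\sum_{u\in A^L}\frac{\nbocc(u,\pre{X}{n})}{m}\,\|M_u\|
\;\xrightarrow[n\to\infty]{}\; L|Q| .
\end{equation}
For large $n$, the arithmetic mean of the numbers $\|M_{x_j}\|$ is thus at
most $e^{\eta L}$, and hence so is their geometric mean. This gives
\[
\|M_{\pre{X}{n}}\|\leq\|M_y\|\prod_{j=1}^m\|M_{x_j}\|
\leq\|M_y\|\,e^{\eta Lm}\leq\|M_y\|\,e^{\eta n},
\]
and $y$ ranges over a finite set.
\end{proof}

Now consider a PFA $(Q,A,q_I,\delta)$. For a function
$f:Q\times A\times Q\to\R$ on its transitions, let
\[
\bar f(q)=\sum_{a\in A,\;r\in Q}\mu(a)\,\delta(q,a,r)\,f(q,a,r).
\]
This is the mean value that $f$ would have on a step from $q$ if the next
letter were drawn according to $\mu$. The next lemma says that a fixed normal
input gives the same values in the long run.

\begin{lemma}\label{lem:lln}
Let $(q_i)$ be the run of a PFA on a $\mu$-normal sequence $X$, and let
$f:Q\times A\times Q\to\R$. Almost surely,
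\[
\sum_{i<n}f(q_i,X(i),q_{i+1})=\sum_{i<n}\bar f(q_i)+o(n).
\]
\end{lemma}

\begin{proof}
Put $g(q,a,r)=f(q,a,r)-\bar f(q)$, so that $\bar g=0$. After rescaling $f$ we
may assume $|g|\leq1$. Writing $g_i=g(q_i,X(i),q_{i+1})$, we must show that
$\sum_{i<n}g_i=o(n)$ almost surely.

Fix a rational $t\in(0,1/2]$ and define
\[
C_n=\prod_{i<n}(1+tg_i),\qquad
M_a(q,r)=\delta(q,a,r)\,\big(1+t\,g(q,a,r)\big).
\]
The matrices $M_a$ are nonnegative, and row $q$ of $\sum_a\mu(a)M_a$ sums to
$1+t\bar g(q)=1$. Summing over all paths with~\eqref{eq:run}, and then using
Lemma~\ref{lem:matrix} with $\eta=t^2$, we get
\[
\EE[C_n]=\sum_{r\in Q}M_{\pre{X}{n}}(q_I,r)\leq\|M_{\pre{X}{n}}\|
=O(e^{t^2n}).
\]
Markov's inequality gives $\PP(C_n>e^{2t^2n})=O(e^{-t^2n})$, which is
summable. By~\eqref{eq:log} and the Borel-Cantelli lemma, almost surely we
have, for all large $n$,
\[
t\sum_{i<n}g_i-t^2n\;\leq\;\log C_n\;\leq\;2t^2n,
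\qquad\text{hence}\qquad \frac1n\sum_{i<n}g_i\leq3t .
\]
Since $t$ ranges over a countable set and can be arbitrarily small,
$\limsup_n\frac1n\sum_{i<n}g_i\leq0$ almost surely. The same argument for $-f$
gives the matching lower bound.
\end{proof}

\begin{lemma}\label{lem:density}
Let $(q_i)$ be the run of a PFA on a $\mu$-normal sequence $X$. Almost surely,
every state $s$ that is visited infinitely often satisfies
$\liminf_n V_n(s)/n>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lln} to the indicator function of a transition $(q,a,r)$.
This transition leads to $r$, so it is used at most $V_n(r)+1$ times in the
first $n$ steps. Thus, almost surely,
\begin{equation}\label{eq:flow}
\mu(a)\,\delta(q,a,r)\,V_n(q)\leq V_n(r)+o(n)\qquad\text{for all }(q,a,r).
\end{equation}
Almost surely, we also have $\delta(q_i,X(i),q_{i+1})>0$ for all $i$. Fix a
run with both properties.

Suppose that $s$ is visited infinitely often and that $V_n(s)/n\to0$ along
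some infinite set $J$ of integers. Call a state $q$ \emph{rare} if
$V_n(q)/n\to0$ along this same set $J$. By~\eqref{eq:flow} and the positivity
of $\mu$, if $q_{i+1}$ is rare then so is $q_i$. Since $q_i=s$ for arbitrarily
large $i$, every state of the run is rare. This is impossible, because $Q$ is
finite and $\sum_qV_n(q)=n$.
\end{proof}

\section{The Agafonov theorem for probabilistic selectors}

\begin{theorem}[Agafonov theorem for PFAs~\cite{BGP}]\label{thm:agafonov}
For a sequence $X\in A^\omega$ and a positive Bernoulli measure $\mu$, these
three conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ is $\mu$-normal.
\item[(ii)] Every deterministic selector selects from $X$ a subsequence that
is finite or $\mu$-normal.
\item[(iii)] Every probabilistic selector selects from $X$ a subsequence that
is almost surely finite or $\mu$-normal.
\end{itemize}
\end{theorem}

\begin{proof}
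Condition (ii) is a special case of (iii), and it implies (i) because a
selector may keep every letter.

$(i)\Rightarrow(iii)$. Consider a selector $(Q,A,q_I,\delta,S)$ with run
$(q_i)$ on $X$. Let $Y$ be the selected subsequence and $Y_n$ the part of it
selected from $\pre{X}{n}$.

Fix a word $w$ of length $k\geq0$ and a letter $a$. Pick any $v_0\in A^k$ and
let $v_i$ consist of the last $k$ letters of $v_0Y_i$. Since $v_{i+1}$ is a
fixed function of $(q_i,v_i,X(i))$, the sequence $(q_i,v_i)$ is the run on $X$
of a PFA with state set $Q\times A^k$. Applied to this PFA,
Lemma~\ref{lem:lln} shows that, almost surely,
\[
\sum_{i<n}\one[\,q_i\in S,\ v_i=w,\ X(i)=a\,]
=\mu(a)\sum_{i<n}\one[\,q_i\in S,\ v_i=w\,]+o(n).
\]
The sum on the left counts the occurrences of $wa$ in $v_0Y_n$. The sum on the
right counts the occurrences of $w$ in $v_0Y_n$, other than as a suffix.
Removing $v_0$ changes these counts by at most $k$, so
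\[
\nbocc(wa,Y_n)=\mu(a)\nbocc(w,Y_n)+o(n).
\]
Almost surely, this holds for all the countably many pairs $(w,a)$ at once.
Starting from $\nbocc(\epsilon,Y_n)=|Y_n|+1$, induction on $|w|$ then gives
\begin{equation}\label{eq:count}
\nbocc(w,Y_n)=\mu(w)\,|Y_n|+o(n)\qquad\text{for all }w\in A^* .
\end{equation}

If $Y$ is infinite, some state $s\in S$ is visited infinitely often. As
$|Y_n|\geq V_n(s)$, Lemma~\ref{lem:density} shows that, outside a null event,
the error term in~\eqref{eq:count} is then $o(|Y_n|)$. Every finite prefix of
$Y$ is one of the $Y_n$, so $Y$ is $\mu$-normal.
\end{proof}

\section{The Schnorr-Stimm theorem for PFAs}

\begin{theorem}[Schnorr-Stimm theorem for PFAs~\cite{BGP}]\label{thm:ss}
For a sequence $X\in A^\omega$ and a positive Bernoulli measure $\mu$, these
two conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ is $\mu$-normal.
\item[(ii)] Every probabilistic $\mu$-gambler loses against $X$ with
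probability $1$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $\G=(Q,A,q_I,\delta,\gamma)$ be a probabilistic
$\mu$-gambler. Call $q$ a \emph{betting state} if $\gamma(q,a)\neq1$ for some
$a$. Since $\gamma$ may vanish, we replace its logarithm by
\[
f(q,a,r)=2\big(\sqrt{\gamma(q,a)}-1\big).
\]
Squaring the inequality $x\leq e^{x-1}$ at $x=\sqrt{\gamma(q,a)}$ gives
$\gamma(q,a)\leq e^{f(q,a,r)}$. By fairness,
\[
\bar f(q)=-\sum_{a\in A}\mu(a)\big(\sqrt{\gamma(q,a)}-1\big)^2 ,
\]
which is negative for betting states and zero for the others. By
Lemma~\ref{lem:lln}, almost surely,
\[
\capital(\G,\pre{X}{n})\leq\exp\Big(\sum_{q\in Q}\bar f(q)\,V_n(q)+o(n)\Big).
\]
If each betting state is visited finitely often, the capital is ultimately
constant. Otherwise, outside a null event, Lemma~\ref{lem:density} yields some
$c>0$ such that the capital is at most $e^{-cn}$ for all large $n$. In both
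cases $\G$ loses.

$(ii)\Rightarrow(i)$. We use the gambler of Schnorr and Stimm, with small
stakes. Suppose that $X$ is not $\mu$-normal, and take a shortest word for
which the definition of $\mu$-normality fails. It is not empty, so we can
write it as $wa$ with $a\in A$. As $w$ has the correct frequency,
\[
D_n=\nbocc(wa,\pre{X}{n})-\mu(a)\nbocc(w,\pre{X}{n})
\]
is not $o(n)$. Hence there is a real $t$ of suitable sign, with
$0<|t|\leq1/2$, such that $tD_n\geq2t^2n$ for infinitely many $n$.

Let $\G$ be the deterministic gambler whose state $v\in A^{|w|}$ holds the
last $|w|$ letters read (the initial state is arbitrary), with the fair bets
\[
\gamma(v,b)=1+t\,\one[v=w]\,\big(\one[b=a]-\mu(a)\big).
\]
Over the first $n$ steps, the quantities $\gamma-1$ add up to $tD_n+O(1)$, and
each has absolute value at most $|t|$. By~\eqref{eq:log},
\[
\log\capital(\G,\pre{X}{n})\geq tD_n-t^2n-O(1).
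\]
This is at least $t^2n-O(1)$ for infinitely many $n$, so $\G$ wins.
\end{proof}

The two halves of this proof come with exponential rates, so they also
establish the two parts of the dichotomy.

\begin{theorem}[Schnorr-Stimm dichotomy for PFAs~\cite{BGP}]
\label{thm:dichotomy}
Let $X\in A^\omega$ and let $\mu$ be a positive Bernoulli measure.
\begin{itemize}
\item[(i)] Suppose that $X$ is $\mu$-normal. For every probabilistic
$\mu$-gambler $\G$, almost surely, either $\capital(\G,\pre{X}{n})$ is
ultimately constant, or there is $c>0$ such that it is at most $e^{-cn}$ for
all large $n$.
\item[(ii)] Suppose that $X$ is not $\mu$-normal. Then some deterministic
$\mu$-gambler $\G$ satisfies
$\limsup_n\frac1n\log\capital(\G,\pre{X}{n})>0$.
\end{itemize}
\end{theorem}

\section{Conclusion}

The unpredictability of normal sequences by probabilistic automata follows
from one law of large numbers, Lemma~\ref{lem:lln}, applied to three
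functions. The indicator of a transition gives the density of visits, the
indicator of a selected word gives Agafonov's theorem, and the square root of
the bet gives the Schnorr-Stimm theorem with its exponential rate.

In these arguments the normality of $X$ is used only in~\eqref{eq:mean}, and
only as an upper bound. It would be enough to have a constant $K$ such that
$\limsup_n\nbocc(u,\pre{X}{n})/n\leq K\mu(u)$ for all $u$, since one can then
choose $L$ with $KL|Q|<e^{\eta L}$. Taking the selector that keeps every
letter, we find that such a sequence is $\mu$-normal. The proof thus also
yields the Piatetski-Shapiro criterion~\cite{PS}.

Lemma~\ref{lem:matrix} shows only that the expected capital grows
subexponentially, whereas for the uniform measure it is known to
converge~\cite{BCG}. It would be interesting to know whether this finer result
has a comparably short proof.

\begin{thebibliography}{CFBM26}

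\bibitem[Aga68]{Aga}
V.~N. Agafonov.
Normal sequences and finite automata.
\emph{Soviet Mathematics Doklady}, 9:324--325, 1968.

\bibitem[BCG26]{BCG}
L.~Bienvenu, S.~Cifuentes, and H.~Gimbert.
Characterizing normality via automata and random matrix products.
arXiv:2604.12457, 2026.

\bibitem[BGP25]{BGP}
L.~Bienvenu, H.~Gimbert, and S.~Pulari.
The Agafonov and Schnorr-Stimm theorems for probabilistic automata.
In \emph{FSTTCS 2025}, LIPIcs 360, pages 16:1--16:15, 2025.
We refer to the extended version, arXiv:2502.12307.

\bibitem[BH13]{BH}
V.~Becher and P.~A. Heiber.
Normal numbers and finite automata.
\emph{Theoretical Computer Science}, 477:109--116, 2013.

\bibitem[Car20]{Car}
O.~Carton.
A direct proof of Agafonov's theorem and an extension to shifts of finite
type. arXiv:2005.00255, 2020.

\bibitem[CFBM26]{CFBM}
S.~Cifuentes, S.~Figueira, A.~Bendersky, and M.~Moroni.
Probabilistic, quantum, and counter automata cannot beat deterministic
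automata at predicting sequences. arXiv:2612.03834, 2026.

\bibitem[CV19]{CV}
O.~Carton and J.~Vandehey.
Preservation of normality by non-oblivious group selection.
arXiv:1905.05801, 2019.

\bibitem[FMG92]{FMG}
M.~Feder, N.~Merhav, and M.~Gutman.
Universal prediction of individual sequences.
\emph{IEEE Transactions on Information Theory}, 38(4):1258--1270, 1992.

\bibitem[KS21]{KS}
A.~Kozachinskiy and A.~Shen.
Automatic Kolmogorov complexity, normality, and finite-state dimension
revisited. \emph{Journal of Computer and System Sciences}, 118:75--107, 2021.
arXiv:1701.09060.

\bibitem[LSS24]{LSS}
U.~L\'echine, T.~Seiller, and J.~G. Simonsen.
Agafonov's theorem for probabilistic selectors.
In \emph{MFCS 2024}, LIPIcs 306, pages 67:1--67:15, 2024.

\bibitem[PS51]{PS}
I.~I. Piatetski-Shapiro.
On the laws of distribution of the fractional parts of an exponential function
(in Russian). \emph{Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya},
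15:47--52, 1951.

\bibitem[SS72]{SchS}
C.~P. Schnorr and H.~Stimm.
Endliche Automaten und Zufallsfolgen.
\emph{Acta Informatica}, 1:345--359, 1972.

\bibitem[SS20]{SeiS}
T.~Seiller and J.~G. Simonsen.
Agafonov's theorem for finite and infinite alphabets and probability
distributions different from equidistribution. arXiv:2011.08552, 2020.

\bibitem[SV01]{SV}
G.~Shafer and V.~Vovk.
\emph{Probability and Finance: It's Only a Game!} Wiley, 2001.

\end{thebibliography}

\end{document}
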